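\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Sl}{S^{(\ell)}}
\newcommand{\dmod}{\text{\sf -mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\thick}{thick}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
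\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Derived localization for hypertoric quantum groups at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the parameters at which derived localization holds for a quantized multiplicative hypertoric variety at a root of unity of any order $\ell\geq 2$. For a unimodular torus and an arbitrary GIT character, it fails exactly on an explicit finite union of translated subtori. For an arbitrary torus we give an exact lattice point criterion on the orbifold resolution. We prove Ganev's conjecture on global sections, with its hypotheses removed. Finally, we show that an integral parameter of finite global dimension can exist only if $\ell$ is at least the size of every connected component of the underlying matroid, and that for quivers this condition is sufficient.
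\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we determine the parameters for which derived localization holds on a quantized multiplicative hypertoric variety at a root of unity. We also study how large the order of the root of unity must be before an integral parameter of this kind exists.

Fix a connected subtorus $K\subseteq(\C^\times)^n$, a primitive $\ell$-th root of unity $\zeta$ with $\ell\geq2$, a character $\chi$ of $K$, and a parameter $\eta\in\Hom(X_*(K),\C^\times)$. Quantum Hamiltonian reduction of an algebra of difference operators produces two objects. One is an algebra $\U_\eta$, a central reduction of the hypertoric quantum group. The other is a sheaf of algebras $\D$ on the multiplicative hypertoric variety $\M$ with moment map parameter $\eta^\ell$ and GIT parameter $\chi$.

The construction is due to Ganev \cite{Ga} and Cooney \cite{Co}, who take $\ell$ odd and prove that $\D$ is Azumaya when $\M$ is smooth. The localization theorem \cite[Theorem 4.21]{Ga} gives an equivalence on all coherent $\D$-modules in two cases: for generic $\eta$, where $\M$ is affine, and under the assumption that the localization functor has finite homological dimension. Ganev asks for explicit conditions under which this assumption holds \cite[Remark 4.22]{Ga}. He also conjectures that $\D$ has global sections $\U_\eta$ when $K$ is unimodular and $\chi$ is generic \cite[Conjecture 4.7]{Ga}.

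We now state our results. The first proves the conjecture.

\begin{theorem}[Theorem \ref{thm:sections}]
For all $K$, $\eta$ and $\chi$, we have $\Gamma(\M,\D)=\U_\eta$, and $\D$ has no higher cohomology.
\end{theorem}

For $c\in\R^n$, put $c_+=\sum_i\max(c_i,0)$, $c_-=(-c)_+$ and $|c|=c_++c_-$.

\begin{definition}\label{def:circuit}
A {\it circuit} is a primitive vector $c\in X_*(K)\subseteq\Z^n$ whose support is minimal among the supports of nonzero cocharacters. It is {\it active} if $\langle\chi,c\rangle\neq0$. It is {\it singular} if
$$\eta(c)=\zeta^j\quad\text{for some integer $j$ with }-c_+<j<c_-.$$
\end{definition}

\begin{theorem}[Theorem \ref{thm:unimodular}]\label{thm:intro-uni}
Let $K$ be unimodular, and let $\eta$ and $\chi$ be arbitrary. Then
$$R\Gamma:D^b(\D\dmod)\longrightarrow D^b(\U_\eta\dmod)$$
is an equivalence if and only if no circuit is both active and singular.
\end{theorem}

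The variety $\M$ need not be smooth here, so the theorem covers the partial resolutions as well. Now let $K$ be arbitrary. We call $(\eta,\chi)$ {\it generic} if every circuit with $\eta(c)^\ell=1$ is active; for each $\eta$ there is such a $\chi$. In this case $\M$ is the coarse space of a smooth Deligne--Mumford stack $\X$, and $\D$ is the direct image of an Azumaya algebra on $\X$.

\begin{theorem}[Theorem \ref{thm:orbifold}]
Let $(\eta,\chi)$ be generic. Derived localization holds on $\X$ if and only if $\U_\eta$ has finite global dimension, and this happens if and only if each of the finitely many lattice point counts \eqref{eq:count} holds.
\end{theorem}

The supports of the circuits define a matroid on $\{1,\dots,n\}$. Let $h(K)$ be the size of its largest connected component. When $K$ comes from a quiver with dimension vector one, $h(K)$ is the number of edges in the largest block of the underlying graph. For quivers this number plays the part that the Coxeter number plays in \cite{BMR}.

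\begin{theorem}[Theorems \ref{thm:lower} and \ref{thm:quiver}]
For any $K$, if $\U_\eta$ has finite global dimension for some $\eta$ with $\eta^\ell=1$, then $\ell\geq h(K)$. Conversely, if $K$ comes from a quiver and $\ell\geq h(K)$, then every $\xi\in\Hom(X_*(K),\C^\times)$ has an $\ell$-th root $\eta$ for which $\U_\eta$ has finite global dimension.
\end{theorem}

The closest earlier results concern additive hypertoric varieties. In characteristic zero, Musson and Van den Bergh \cite{MVdB} characterize finite global dimension by a lattice point condition, and Losev \cite{Lo} gives a conjectural description by singular hyperplanes for general symplectic resolutions. In characteristic $p$, Stadnik \cite{St} reduces localization to a statement about finitely many line bundles, and finds good integral parameters once $p$ exceeds an explicit bound. McBreen and Webster \cite{MW} write the splitting bundle as a sum of line bundles indexed by the chambers of a periodic arrangement, and relate generation to a smoothness condition on that arrangement. The case of Theorem \ref{thm:intro-uni} in which $\M$ is smooth should be regarded as the root of unity counterpart of their work.

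On the multiplicative side, Gammage, McBreen and Webster \cite{GMW} construct tilting bundles without using $\D$, and Ganev, Jordan and Safronov \cite{GJS} extend the Azumaya property to multiplicative quiver varieties. Our main tool is the method of windows of \v{S}penko--Van den Bergh \cite{SVdB1} and Halpern-Leistner--Sam \cite{HLS}, which was applied to hypertoric varieties in \cite{SVdB2}. We reach the partial resolutions by intersecting windows. The lower bound on $\ell$ comes from a Cauchy--Davenport inequality for connected matroids, which we prove using test ideals.

Two questions are not settled here. For non-unimodular $K$ we give only a necessary condition for localization on the coarse space $\M$. For $K$ not coming from a quiver, the least admissible $\ell$ can be far larger than $h(K)$ (Remark \ref{rmk:large}), and we have no closed formula for it.

The paper is organized as follows. Section \ref{sec:prelim} treats circuits and windows. Section \ref{sec:azumaya} describes the splitting bundle and computes global sections. Section \ref{sec:loc} proves the localization theorems, and Section \ref{sec:order} proves the bounds on $\ell$.

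\section{Preliminaries}\label{sec:prelim}

\subsection{Tori and circuits}

Restriction of characters is a surjection $\beta:\Z^n\to\Lambda=X^*(K)$. Let $N$ be its kernel, $r$ the rank of $N$, and $\beta_i$ the image of the $i$-th basis vector. Then $X_*(K)=N^\perp$ and $\langle\beta(a),c\rangle=a\cdot c$.

For $I\subseteq\{1,\dots,n\}$, let $N_I\subseteq\Z^I$ be the projection of $N$. The group $K_I=K\cap(\C^\times)^I$, which may be disconnected, has character group
$$\Lambda_I=\Z^I/N_I=\Lambda/\langle\beta_j: j\notin I\rangle .$$
We keep the letters $\beta$ and $\chi$ for the map $\Z^I\to\Lambda_I$ and the image of $\chi$. The set $I$ is {\it independent} if it supports no circuit, that is, if $K_I$ is finite. This is the matroid of the coordinate functions on $N$. The torus $K$ is {\it unimodular} if $K_J$ is trivial for every independent $J$.

\begin{lemma}\label{lem:circuits} We have:
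\begin{enumerate}
\item Every real vector $\lambda$ orthogonal to $N$ is a positive combination of circuits whose nonzero entries have the same signs as the corresponding entries of $\lambda$. The functions $\lambda_+$ and $|\lambda|$ are additive along this decomposition.
\item A vector $v\in\R^I$ lies in $[0,1]^I+N_{I,\R}$ if and only if $v\cdot c\leq c_+$ for every circuit $c$ supported in $I$.
\item Let $K$ be unimodular and $k\in\Z^I$. If $k+N_{I,\R}$ meets a closed box with integer vertices, then so does $k+N_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the conformal decomposition of \cite{Ro}. Part (2) follows, since $\lambda\mapsto\lambda_+$ is the support function of the cube. For (3), a vertex of the intersection has integer coordinates on some maximal independent subset $J\subseteq I$. The projection $N_I\to\Z^J$ is bijective by unimodularity, so this vertex lies in $k+N_I$.
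\end{proof}

\subsection{Windows}\label{subsec:windows}

Fix $I$. In this subsection all circuits are supported in $I$. Grade $P=\C[p_i,w_i:i\in I]$ by $\deg p_i=\beta_i=-\deg w_i\in\Lambda_I$, so that $K_I$ acts on $V=\Spec P$. A point is semistable if $\chi$ lies in the real cone spanned by the degrees of its nonzero coordinates. Let $\V=[V^{ss}/K_I]$, and let $\cO(\theta)$ be the line bundle given by the shifted module $P(\theta)$.

Put $t_i=p_iw_i$. For a commutative $\C[t]$-algebra $C$, let $V_C$ and $\V_C$ denote the base changes. For $W\subseteq\Lambda_I$, let $\langle W\rangle$ and $\langle W\rangle_C$ be the thick subcategories of perfect complexes on $\V$ and $\V_C$ generated by the $\cO(\theta)$ with $\theta\in W$.

\begin{lemma}\label{lem:vanish}
Suppose $|\langle\theta,c\rangle|\leq|c|$ for every circuit $c$, with strict inequality when $c$ is active. Then $R\Gamma(\V_C,\cO(\theta))=P_\theta\otimes_{\C[t]}C$.
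\end{lemma}

\begin{proof}
We follow the proof of Teleman's quantization theorem \cite{Te}. Each Kirwan--Ness stratum of the unstable locus is attached to a cocharacter $\lambda$ with $\langle\chi,\lambda\rangle>0$. It consists of the points at which the coordinates of positive $\lambda$-degree vanish and those of degree zero lie in a given open set. The positive degrees add up to $|\lambda|$, so the local cohomology of $\cO_V$ along the stratum lies in $\lambda$-degrees at most $-|\lambda|$.

The decomposition of $\lambda$ in Lemma \ref{lem:circuits}(1) contains an active circuit, so $|\langle\theta,\lambda\rangle|<|\lambda|$. Hence no stratum contributes in degree $\theta$, which proves the claim for $C=\C[t]$. The general case follows because $P_\theta$ and the terms of the finite \v{C}ech complex are flat over $\C[t]$.
\end{proof}

A {\it wall} is a hyperplane $\{\delta\in\R^I:\delta\cdot c=m\}$, where $c$ is a circuit and $m\in\Z$. It is {\it active} if $c$ is. The {\it window} at $\delta\in\R^I$ is the finite set
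$$L_\delta=\{\beta(b): b\in\Z^I,\ \delta-b\in[0,1]^I+N_{I,\R}\}=\{\theta:\delta\cdot c-\langle\theta,c\rangle\leq c_+\text{ for all circuits }c\}.$$
If $\theta,\theta'\in L_\delta$, then $|\langle\theta-\theta',c\rangle|\leq|c|$, and equality forces $\delta\cdot c\in\Z$. Lemma \ref{lem:vanish} therefore gives the following.

\begin{cor}\label{cor:ff}
If $\delta$ lies on no active wall, then restriction from $[V_C/K_I]$ to $\V_C$ is fully faithful on the thick subcategory generated by the $\cO(\theta)$ with $\theta\in L_\delta$.
\end{cor}

A {\it $\delta$-lift} of $\theta\in\Lambda_I$ is a bounded complex on $[V/K_I]$ with three properties: its terms are finite sums of $\cO(\theta')$ with $\theta'\in L_\delta$, its differential vanishes at the origin, and its restriction to $\V$ is isomorphic to $\cO(\theta)$. The $\theta'$ that occur are its {\it weights}. They can be read off from the cohomology of the fiber at the origin.

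\begin{lemma}\label{lem:lift}
Let $\delta$ and $\delta'$ lie on no wall and be separated only by active walls. Then every $\theta\in L_{\delta'}$ has a $\delta$-lift.
\end{lemma}

\begin{proof}
We use the Koszul complexes of \cite{SVdB1,HLS}. We first show that $L_\delta$ and $L_{\delta'}$ generate the same triangulated subcategory on $\V$. It is enough to cross one wall $\delta\cdot c=m$, with $\langle\chi,c\rangle>0$, at a point $\delta_0$ that lies on no other wall. The values of $\langle-,c\rangle$ on $L_{\delta_0}$ lie in $[m-c_+,m+c_-]$. One of the two adjacent windows is obtained from $L_{\delta_0}$ by removing the elements of value $m-c_+$, and the other by removing those of value $m+c_-$.

Let $\theta=\beta(b)\in L_{\delta_0}$ have value $m-c_+$, and write $\delta_0-b\in s+N_{I,\R}$ with $s\in[0,1]^I$. Then $s\cdot c=c_+$, so $s_i=1$ where $c_i>0$ and $s_i=0$ where $c_i<0$. It follows that
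$$\theta_J=\theta+\sum_{i\in J}\sgn(c_i)\beta_i\in L_{\delta_0}\qquad\text{for all }J\subseteq\supp c.$$
Only $J=\emptyset$ and $J=\supp c$ give the extreme values. By symmetry, every element of value $m+c_-$ has the form $\theta_{\supp c}$. The coordinates of positive $c$-degree have no common zero on $V^{ss}$, so their Koszul complex is exact on $\V$. Its terms are the $\cO(\theta_J)$, so it expresses each end in terms of the other window. This proves the claim.

All of these complexes are homogeneous for the grading of $P$ by total degree. By Corollary \ref{cor:ff}, each $\cO(\theta)$ with $\theta\in L_{\delta'}$ is thus the restriction of a bounded homogeneous complex with terms from $L_\delta$. Since the total degree is a positive grading, removing contractible summands makes the differential vanish at the origin.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\delta$ lie on no wall, let $W\subseteq L_\delta$, and let $F$ be a $\delta$-lift of $\theta$. Suppose $C$ has a homomorphism to $\C$ that kills every $t_i$. The following are equivalent:
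\begin{enumerate}
\item all weights of $F$ lie in $W$;
\item $\cO(\theta)\in\langle W\rangle$;
\item $\cO(\theta)\in\langle W\rangle_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Assume (3). The thick subcategory generated by $W$ on $[V_C/K_I]$ is idempotent complete, so by Corollary \ref{cor:ff} it is equivalent to $\langle W\rangle_C$ and contains the pullback of $F$. Now take the fiber at a point of $V_C$ over the origin.
\end{proof}

\section{The Azumaya algebra and its global sections}\label{sec:azumaya}

\subsection{Difference operators and their reduction}

Fix $\ell$-th roots of unity $q_{ij}$ for $i<j$. Let $D$ be the algebra generated by $x_i$, $\partial_i$ and $\alpha_i^{\pm1}$, for $1\leq i\leq n$, with relations
$$x_i\partial_i=\alpha_i-1,\qquad\partial_ix_i=\zeta\alpha_i-1,$$
$$x_jx_i=q_{ij}x_ix_j,\quad\partial_j\partial_i=q_{ij}\partial_i\partial_j,\quad\partial_jx_i=q_{ij}^{-1}x_i\partial_j,\quad x_j\partial_i=q_{ij}^{-1}\partial_ix_j\qquad(i<j).$$
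The algebra $\D_q(\C^n)^\circ$ of \cite{Ga} is the case in which $\ell$ is odd, $\zeta=q^2$, and the $q_{ij}$ are certain powers of $q$. The Euler operators $\alpha_i$ are inverted throughout, as the moment map requires.

Let $R=\C[\alpha_1^{\pm1},\dots,\alpha_n^{\pm1}]$. For $a\in\Z^n$, let $m_a$ be the ordered product over $i$ of $x_i^{a_i}$ if $a_i\geq0$ and $\partial_i^{-a_i}$ if $a_i<0$. The $m_a$ form a basis of $D$ as a right $R$-module. We have $\alpha_im_a=\zeta^{a_i}m_a\alpha_i$ and, for $j\geq1$,
\begin{equation}\label{eq:steps}
\partial_ix_i^j=x_i^{j-1}(\zeta^j\alpha_i-1),\qquad x_i\partial_i^j=\partial_i^{j-1}(\zeta^{1-j}\alpha_i-1).
\end{equation}
It follows that $p_i=x_i^\ell$ and $w_i=(-1)^{\ell+1}\partial_i^\ell$ are central, and that $\alpha_i^\ell=1+p_iw_i$.

Let $S\subseteq\Spec R$ be the set of $\gamma\in(\C^\times)^n$ with $\gamma^c=\eta(c)$ for all $c\in X_*(K)$. Define $\Sl$ in the same way using $\eta^\ell$. The $\ell$-th power map $S\to\Sl$ is finite \'etale of degree $\ell^r$. Put
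$$X=\{(p,w)\in\C^{2n}:(1+p_iw_i)_i\in\Sl\},\qquad\X=[X^{ss}/K],\qquad\M=X^{ss}/\!\!/K,$$
where $K$ acts through the grading $\deg p_i=\beta_i=-\deg w_i$. Let $\pi:\X\to\M$ be the quotient map. Its direct image functor is exact. After replacing $\chi$ by a positive multiple, we may assume that $\cO(\chi)$ descends to an ample line bundle on $\M$.

Translation by $\zeta^a$ preserves $S$ whenever $a\in\beta^{-1}(\ell\Lambda)=N+\ell\Z^n$. Hence the product of $D$ induces a product on
$$B=\bigoplus_{a\in N+\ell\Z^n}m_a\,\cO(S).$$
With $\deg m_a=\beta(a)/\ell$, this is a $\Lambda$-graded algebra over $\cO(X)$.

\begin{definition}
Let $\B$ be the sheaf of algebras on $\X$ defined by $B$. Put $\D=\pi_*\B$ and $\U_\eta=B_0$.
\end{definition}

The algebra $B$ is the space of invariants of the $\ell$-torsion subgroup of $K$ in the quotient of $D$ by the left ideal generated by the elements $\alpha^c-\eta(c)$. So $\D$ and $\U_\eta$ are the objects of \cite[Section 4.2]{Ga}.

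\subsection{An \'etale splitting}

For $\gamma\in S$, let $I=I(\gamma)=\{i:\gamma_i^\ell=1\}$, and write $\gamma_i=\zeta^{k_i}$ with $0\leq k_i<\ell$ for $i\in I$. Taking integer parts coordinatewise, define
$$W(\gamma)=\{\beta(\lfloor u/\ell\rfloor):u\in k+N_I\}\subseteq\Lambda_I,\qquad\Omega(\gamma)=\tfrac1\ell\bigl(k+(0,1)^I\bigr)\subseteq\R^I.$$
Only finitely many pairs $(I,k)$ occur.

\begin{lemma}\label{lem:omega}
We have $W(\gamma)\subseteq L_\delta$ for all $\delta\in\Omega(\gamma)$. A circuit $c$ supported in $I(\gamma)$ has a wall meeting $\Omega(\gamma)$ if and only if $c$ is singular.
\end{lemma}

\begin{proof}
Write $\delta=(k+\epsilon)/\ell$. For $u\in k+N_I$, the vector $\delta-\lfloor u/\ell\rfloor$ is congruent modulo $N_{I,\R}$ to $(u+\epsilon)/\ell-\lfloor u/\ell\rfloor\in(0,1)^I$. This proves the first claim. For the second, $\eta(c)=\zeta^{k\cdot c}$, and $-\epsilon\cdot c$ ranges over the interval $(-c_+,c_-)$.
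\end{proof}

Let $\X_\gamma=\X\times_{\Sl}\Spec\cO_{S,\gamma}$. These stacks form a faithfully flat cover of $\X$. For $j\notin I$, the function $p_jw_j=\alpha_j^\ell-1$ is a unit on $\X_\gamma$, so these coordinates contribute a factor $(\C^\times)^{I^c}$. The group $K$ acts on this factor through the subtorus $K/K_I$. Choosing a complementary subtorus $H$ gives an isomorphism
\begin{equation}\label{eq:local}
\X_\gamma\simeq\V_C,\qquad C=\cO_{S,\gamma}\otimes\cO(H),\qquad t_i\mapsto\alpha_i^\ell-1.
\end{equation}
The semistable loci agree because both $p_j$ and $w_j$ are nonzero for $j\notin I$. The algebra $C$ satisfies the hypothesis of Lemma \ref{lem:transfer}.

Let $Y=X\times_{\Sl}S$. Its coordinate ring is the commutative subalgebra $\bigoplus_bm_{\ell b}\cO(S)$ of $B$. Let $\T$ denote $B$ regarded as a right $\cO(Y)$-module. The next proposition refines the splitting of \cite{Ga,Co}; compare \cite{MW}.

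\begin{prop}\label{prop:split}
The module $\T$ is projective of rank $\ell^r$, and $B\otimes_{\cO(X)}\cO(Y)\simeq\End_{\cO(Y)}(\T)$. In particular, $\B$ is Azumaya. On $\X_\gamma$, the bundle $\T$ is a direct sum of the line bundles $\cO(\theta)$ with $\theta\in W(\gamma)$, each occurring at least once.
\end{prop}

\begin{proof}
Fix $\gamma$, extend $k$ by zero to $\Z^n$, and let
$$Q=\{a\in N+\ell\Z^n: 0\leq k_i+a_i<\ell\text{ for all }i\}.$$
This is a set of representatives for $(N+\ell\Z^n)/\ell\Z^n$, so it has $\ell^r$ elements. They are the vectors $a=u-k-\ell\lfloor u/\ell\rfloor$ with $u\in k+N$, and $\deg m_a=-\beta(\lfloor u/\ell\rfloor)$.

Let $a\in Q$ and $b\in\Z^n$. By \eqref{eq:steps}, $m_bm_a=m_{a+b}f$, where $f$ is a nonzero scalar times a product of factors $\zeta^j\alpha_i-1$ with $1\leq j\leq a_i$ or $a_i<j\leq0$. In both cases $1\leq k_i+j\leq\ell-1$. Hence $f(\gamma)\neq0$.

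Taking $b\in\ell\Z^n$ shows that the $m_a$ with $a\in Q$ form a basis of $\T$ after localizing at $\gamma$. This proves the statements about $\T$. In the fiber of $\T$ at a point of $Y$ over $\gamma$, the $m_a$ are eigenvectors for the left action of $R$, with distinct characters $\zeta^a\gamma$. Moreover, $m_{a'-a}$ carries $m_a$ to a nonzero multiple of $m_{a'}$. So the action map $B\otimes_{\cO(X)}\cO(Y)\to\End_{\cO(Y)}(\T)$ is surjective on fibers. Both sides are projective of rank $\ell^{2r}$, so it is an isomorphism.
\end{proof}

\subsection{Global sections}

\begin{theorem}\label{thm:sections}
The natural map $\U_\eta\to R\Gamma(\X,\B)=R\Gamma(\M,\D)$ is an isomorphism.
\end{theorem}

\begin{proof}
The map is $\cO(\Sl)$-linear, so it suffices to check the claim after flat base change to each $\cO_{S,\gamma}$. There $\B$ becomes a sum of line bundles $\cO(\theta-\theta')$ with $\theta,\theta'\in W(\gamma)$. By Lemma \ref{lem:omega}, $W(\gamma)$ is contained in $L_\delta$ for some $\delta$ on no wall. Now apply Lemma \ref{lem:vanish}.
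\end{proof}

\section{Localization theorems}\label{sec:loc}

\subsection{Reduction to windows}

We treat two settings together. In the first, $(\mathcal Z,\A,\Theta)=(\M,\D,\Z\chi)$. In the second, $(\eta,\chi)$ is generic and $(\mathcal Z,\A,\Theta)=(\X,\B,\Lambda)$. Write $\A\dmod$ for coherent $\A$-modules and $\U_\eta\dmod$ for finitely generated modules. The algebra $\U_\eta$ is finite over $\cO(X)_0$, and $\M$ is projective over $\Spec\cO(X)_0$. So there is a functor
$$R\Gamma:D^b(\A\dmod)\to D^b(\U_\eta\dmod).$$
We say that {\it localization holds on $\mathcal Z$} if it is an equivalence.

On the unbounded quasi-coherent derived category, $R\Gamma$ has the left adjoint $\cL=\A\otimes^L_{\U_\eta}-$. By Theorem \ref{thm:sections}, $R\Gamma\circ\cL\simeq\mathrm{id}$. The twists $\A(\vartheta)$, for $\vartheta\in\Theta$, are compact generators of this category.

If $\delta\in\R^{I(\gamma)}$ lies on no wall and $\beta(b)\in\Lambda_{I(\gamma)}$ is the image of an element of $\Theta$, then $\delta$ and $\delta+b$ are separated only by active walls. This is clear in the first setting. In the second, every circuit supported in $I(\gamma)$ has $\eta(c)^\ell=1$ and is therefore active. By Lemma \ref{lem:lift},
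\begin{equation}\label{eq:haslift}
\text{$\theta+\vartheta$ has a $\delta$-lift for all $\theta\in L_\delta$ and $\vartheta\in\Theta$.}
\end{equation}

\begin{prop}\label{prop:criterion}
Localization holds on $\mathcal Z$ if and only if $\cO(\theta+\vartheta)\in\langle W(\gamma)\rangle$ for all $\gamma\in S$, $\theta\in W(\gamma)$ and $\vartheta\in\Theta$.
\end{prop}

\begin{proof}
A compact object lies in $\thick(\A)$ exactly when the counit $\cL R\Gamma\to\mathrm{id}$ is an isomorphism on it \cite[Theorem 2.1]{Ne}. We first show, as in \cite{BMR,St}, that localization holds if and only if $\A(\vartheta)\in\thick(\A)$ for all $\vartheta\in\Theta$.

Suppose localization holds. Let $F$ be coherent, and let $F'$ be the cone of the counit on $F$. It is bounded above with coherent cohomology. Since $R\Gamma$ is fully faithful, adjunction gives $\Hom(F',G)=0$ for every $G\in D^b(\A\dmod)$. Taking for $G$ a shift of the top cohomology sheaf of $F'$ shows that $F'=0$. Apply this to $F=\A(\vartheta)$.

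Conversely, if all $\A(\vartheta)$ lie in $\thick(\A)$, then $\cL$ and $R\Gamma$ are inverse equivalences of the unbounded categories. Let $M$ be a finitely generated module, and let $e$ bound the cohomological dimension of $\Gamma$. The complex $R\Gamma(\tau_{<-e}\cL M)$ lives in negative degrees, so its map to $M$ is zero. Hence the map $\tau_{<-e}\cL M\to\cL M$ is zero, and $\cL M$ is bounded. So localization holds.

In the first setting, applying $\B\otimes^L_\D-$ and $\pi_*$ shows that $\D(\vartheta)\in\thick(\D)$ if and only if $\B(\vartheta)\in\thick(\B)$. In both settings we may therefore work on $\X$. The counit commutes with flat base change over $\Sl$, so the condition may be checked on each $\X_\gamma$. There, by Proposition \ref{prop:split} and Morita equivalence, it says that $\T^\vee(\vartheta)\in\thick(\T^\vee)$. Dualizing, and using $\Theta=-\Theta$, we obtain the condition $\cO(\theta+\vartheta)\in\langle W(\gamma)\rangle_C$, with $C$ as in \eqref{eq:local}. Lemma \ref{lem:transfer}, which applies by Lemma \ref{lem:omega} and \eqref{eq:haslift}, removes the subscript $C$.
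\end{proof}

\subsection{Singular circuits}

\begin{prop}\label{prop:necessary}
Let $K$ be arbitrary. If some circuit is both active and singular, then localization fails on $\mathcal Z$.
\end{prop}

\begin{proof}
Let $c$ be such a circuit, with the sign chosen so that $\langle\chi,c\rangle>0$. Since $c$ is primitive, there is a homomorphism from $\Z^{\supp c}$ to the $\ell$-th roots of unity that sends $c$ to $\eta(c)$. It agrees with $\eta$ on $\Z^{\supp c}\cap X_*(K)=\Z c$, so the two have a common extension to $\Z^n$. This extension is a point $\gamma\in S$ with $\supp c\subseteq I=I(\gamma)$.

By Lemma \ref{lem:omega}, some wall $\delta\cdot c=m$ meets the open set $\Omega(\gamma)$. Using windows on both sides of it, we get
\begin{equation}\label{eq:narrow}
m-c_+<\langle\theta,c\rangle<m+c_-\qquad\text{for all }\theta\in W(\gamma).
\end{equation}

Consider the affine subspace of $V$ on which the coordinates of negative $c$-degree equal $0$ and those of $c$-degree zero equal $1$. The $\beta_j$ with $j\in I\setminus\supp c$ span the hyperplane $\langle-,c\rangle=0$ in $\Lambda_I\otimes\R$. So a point of this subspace is semistable as soon as one coordinate of positive $c$-degree is nonzero. We obtain a morphism $\iota:\mathbb P\to\V$ from the weighted projective stack with weights $|c_i|$, $i\in\supp c$, and $\iota^*\cO(\theta)=\cO(\langle\theta,c\rangle)$.

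On $\mathbb P$, the bundle $\cO(a)$ has no cohomology for $-|c|<a<0$. By \eqref{eq:narrow}, the functor $F\mapsto R\Gamma(\mathbb P,\iota^*F\otimes\cO(-m-c_-))$ vanishes on $\langle W(\gamma)\rangle$. It does not vanish on $\cO(\theta+j\chi)$ for $j\gg0$. Now apply Proposition \ref{prop:criterion}.
\end{proof}

\begin{theorem}\label{thm:unimodular}
Let $K$ be unimodular. Localization holds on $\M$ if and only if no circuit is both active and singular.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:necessary}. For sufficiency, fix $\gamma\in S$, $\theta\in W(\gamma)$ and $j\in\Z$. By Lemma \ref{lem:omega}, no active wall meets $\Omega=\Omega(\gamma)$. For each $\delta\in\Omega$ on no wall, choose a $\delta$-lift $F_\delta$ of $\theta+j\chi$, using \eqref{eq:haslift}.

Suppose $\delta,\delta'\in\Omega$ are separated by at most one wall. Then $L_\delta\cup L_{\delta'}\subseteq L_{\delta_0}$ for a suitable point $\delta_0$ on the segment between them, and $\delta_0$ lies on no active wall. By Corollary \ref{cor:ff}, $F_\delta\simeq F_{\delta'}$, so these complexes have the same weights. Since $\Omega$ is convex and open, the weights are independent of $\delta$. They therefore lie in every $L_\delta$ with $\delta\in\Omega$ on no wall.

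Let $\beta(b)$ be such a weight, and let $c$ be a circuit supported in $I$. Then $(k+\epsilon-\ell b)\cdot c\leq\ell c_+$ for a dense set of $\epsilon\in[0,1]^I$. Maximizing over $\epsilon$ gives
$$(k-\ell b)\cdot c\leq(\ell-1)c_+.$$
By Lemma \ref{lem:circuits}(2), $k+N_{I,\R}$ meets the box $\ell b+[0,\ell-1]^I$. By Lemma \ref{lem:circuits}(3), so does $k+N_I$. This says that $\beta(b)\in W(\gamma)$. Hence $\cO(\theta+j\chi)\in\langle W(\gamma)\rangle$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{example}
Let $K$ be the diagonal circle in $(\C^\times)^n$, and let $\chi\neq0$. Up to sign, the only circuit is $c=(1,\dots,1)$. Localization fails exactly when $\eta(c)\in\{\zeta^{-1},\dots,\zeta^{-(n-1)}\}$. For $n=2$, the value $\zeta^{-1}$ is a regular value of the classical moment map. So the regularity hypothesis in \cite[Theorem 4.21(1)]{Ga} must be read as a hypothesis on $\eta^\ell$.
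\end{example}

\subsection{Arbitrary subtori}

Assume that $(\eta,\chi)$ is generic. The stabilizer of a point $(p,w)\in X^{ss}$ is $K_J$, where $J=\{i:p_i=w_i=0\}$. A circuit supported in $J$ would have $\eta(c)^\ell=1$ and $\langle\chi,c\rangle=0$. So the stabilizer is finite. It is trivial if $K$ is unimodular, and then $\X=\M$.

The form $\sum_ic_i\,d\log(1+p_iw_i)$ vanishes at a point only if $c$ is supported in $J$. Hence $X^{ss}$ is a smooth complete intersection cut out by invariant functions. It follows that $\X$ is a smooth separated Deligne--Mumford stack of dimension $2r$ with trivial canonical bundle.

Let $F,G\in D^b(\B\dmod)$, and suppose one of them has proper support. Since $\B$ is Azumaya, $R\mathcal Hom_\B(F,G)$ is a perfect complex with dual $R\mathcal Hom_\B(G,F)$. Serre duality for smooth projective Deligne--Mumford stacks \cite{Ni}, applied on a compactification \cite{Kr}, gives
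\begin{equation}\label{eq:serre}
\Hom(F,G)^*\simeq\Hom(G,F[2r]).
\end{equation}

For $I\subseteq\{1,\dots,n\}$, put $\nu(I)=\sum_J\#K_J$, where $J$ runs over the maximal independent subsets of $I$.

\begin{theorem}\label{thm:orbifold}
Let $K$ be arbitrary and $(\eta,\chi)$ generic. The following are equivalent:
\begin{enumerate}
\item Localization holds on $\X$.
\item The algebra $\U_\eta$ has finite global dimension.
\item For every $\gamma\in S$, we have
\begin{equation}\label{eq:count}
\#W(\gamma)=\nu(I(\gamma)).
\end{equation}
\end{enumerate}
When they hold, the global dimension is $2r$.
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(3)$. Fix $\gamma$, and fix $\delta\in\Omega(\gamma)$ on no wall. The condition of Proposition \ref{prop:criterion} says that $\langle W(\gamma)\rangle$ contains every $\cO(\theta)$. If $W(\gamma)=L_\delta$, this holds by \eqref{eq:haslift}. If $\theta\in L_\delta\setminus W(\gamma)$, then $\cO(\theta)$ is its own $\delta$-lift, and the condition fails by Lemma \ref{lem:transfer}. So it remains to show that $\#L_\delta=\nu(I)$.

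The set $L_\delta$ indexes the $N_I$-orbits of chambers of the arrangement $\{v_i\in\Z\}_{i\in I}$ in the affine space $\delta+N_{I,\R}$. The chambers are bounded, and the arrangement is simple because $\delta$ lies on no wall. Sending a chamber to the vertex at which a fixed generic linear function is smallest is therefore an $N_I$-equivariant bijection from chambers to vertices. The vertices belonging to a maximal independent set $J$ are indexed by $\Z^J$, and they form $[\Z^J:N_J]=\#K_J$ orbits.

$(1)\Rightarrow(2)$. Let $M$ and $M'$ be simple $\U_\eta$-modules. They are finite dimensional, so $\cL M$ and $\cL M'$ have proper support. By \eqref{eq:serre}, $\Ext^i(M,M')\simeq\Ext^{2r-i}(M',M)^*$. This vanishes for $i>2r$, and it is nonzero for $i=2r$ and $M=M'$. Since $\U_\eta$ is finite over a finitely generated central subalgebra, its global dimension is $2r$.

$(2)\Rightarrow(1)$. We use the Calabi--Yau argument of \cite{BKR,BMR}. The functor $\cL$ now preserves bounded complexes. Let $F$ be a simple $\B$-module with $\Gamma F\neq0$, and form the triangle $\cL\Gamma F\to F\to F'$. All three terms have proper support, and $R\Gamma F'=0$. By \eqref{eq:serre} and adjunction, $\Hom(F',\cL\Gamma F[1])=0$. So the triangle splits, and $F\simeq\cL\Gamma F$ because $F$ is simple.

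Let $x\in X^{ss}$ have stabilizer $K_x$, and let $y\in Y$ lie over $x$. By Proposition \ref{prop:split}, the simple $\B$-modules at $x$ are the $F_\rho=\T_y\otimes\rho$, for characters $\rho$ of $K_x$, and
$$\Ext^1(F_\rho,F_{\rho'})=(T_x\X\otimes\rho^{-1}\rho')^{K_x}.$$
The image of $1\in B$ is a nonzero invariant in $\T_y$, so $\Gamma F_\rho\neq0$ when $\rho$ is trivial. If $F_\rho\simeq\cL\Gamma F_\rho$ and $\Ext^1(F_\rho,F_{\rho'})\neq0$, then $\Gamma F_{\rho'}\neq0$ by adjunction, and so $F_{\rho'}\simeq\cL\Gamma F_{\rho'}$.

The representations $T_x\X$ and $\C^{2n}$ of $K_x$ differ by trivial summands. So $T_x\X$ is faithful, and its weights generate the finite character group of $K_x$. Hence every $F_\rho$ lies in the image of $\cL$.

Finally, let $G\in D^b(\B\dmod)$ satisfy $R\Gamma G=0$. Then $\Hom(F_\rho,G[i])=0$ for all $x$, $\rho$ and $i$. By \eqref{eq:serre}, $G$ has no nonzero map to a shift of a simple module, so $G=0$. Applying this to the cone of the counit proves (1).
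\end{proof}

Choose $\chi$ so that every circuit is active. Theorem \ref{thm:orbifold}, Proposition \ref{prop:necessary} and Theorem \ref{thm:unimodular} then give the following.

\begin{cor}\label{cor:gldim}
If $\U_\eta$ has finite global dimension, then no circuit is singular. The converse holds when $K$ is unimodular.
\end{cor}

\begin{example}
The converse can fail without unimodularity. Let $K=\{(s,s^m)\}$ with $m>\ell$, so that $c=(1,m)$. If $\eta^\ell=1$, then $c$ is singular. Otherwise $c$ is not singular, but a point $\gamma\in S$ with $\gamma_1=1$ has $I=\{1\}$ and $N_I=m\Z$. Then $\#W(\gamma)\leq\ell<m=\nu(I)$. Thus $\U_\eta$ has infinite global dimension for every $\eta$.
\end{example}

\section{The order of the root of unity}\label{sec:order}

\subsection{A lower bound}

Let $a_1,\dots,a_h$, with $h\geq2$, be integer linear forms that span the dual of $\R^s$ and whose matroid is connected. In particular $1\leq s<h$. Put $f=a_1\cdots a_h$, and write $a_\sigma=\prod_{i\in\sigma}a_i$.

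The multiplier ideal $\mathcal J(f^t)\subseteq\C[y_1,\dots,y_s]$ consists of the polynomials $\phi$ for which $|\phi|^2/|f|^{2t}$ is locally integrable on $\C^s$. In characteristic $p$, the test ideal $\tau(f^t)$ is the smallest ideal $\mathfrak b$ such that $f^{\lceil tp^e\rceil}$ lies in the Frobenius power $\mathfrak b^{[p^e]}$, for $e\gg0$ \cite{BMS}. We use the following theorem of Hara and Yoshida \cite[Theorem 6.8]{HY}: for fixed rational $t>0$ and all sufficiently large $p$, the reduction of $\mathcal J(f^t)$ modulo $p$ equals $\tau(f^t)$.

\begin{lemma}\label{lem:adjoint}
There is a nonzero homogeneous $\phi\in\Z[y]$ of degree $h-s-1$ that lies in $\mathcal J(f^t)$ for all $0<t<1-1/h$.
\end{lemma}

\begin{proof}
The forms $a_1,\dots,a_{h-1}$ cut out an arrangement in the affine space $\{a_h=1\}$. Its number of bounded regions is the beta invariant of the matroid \cite{Za}, which is positive because the matroid is connected \cite{Cr}. Change the signs of $a_1,\dots,a_{h-1}$ so that they are positive on one bounded region. The cone $\Delta$ that they span is dual to the cone over this region. So $\Delta$ is pointed and contains $a_h$ in its interior.

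Consider the Laplace transform $g(y)=\int_\Delta e^{-\xi(y)}\,d\xi$. Triangulate the boundary of $\Delta$ using the $a_i$ with $i<h$, and fix $j<h$. Then $\Delta$ is subdivided by the simplicial cones spanned by $a_j$ and $\sigma$, where $\sigma$ runs over the maximal simplices of those facets that do not contain $a_j$. Therefore
$$g=\sum_\sigma\frac{n_\sigma}{a_ja_\sigma}$$
with positive integers $n_\sigma$. It follows that $\phi=fg/a_h$ is a nonzero integer polynomial of degree $h-s-1$, and that
$$a_j\phi=\sum_\sigma n_\sigma\frac{f}{a_ha_\sigma}.$$

Since $a_h$ is interior to $\Delta$, each $\sigma\cup\{h\}$ is a basis. For any basis $J$, the function $|f/a_J|^2/|f|^{2t}=|f/a_J|^{2-2t}|a_J|^{-2t}$ is locally integrable, because $t<1$. So $a_j\phi\in\mathcal J(f^t)$ for all $j<h$. These $a_j$ have no common zero other than the origin, so $|\phi|^2/|f|^{2t}$ is locally integrable away from the origin. It is homogeneous of degree $2(h-s-1-ht)>-2s$, so it is also integrable near the origin.
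\end{proof}

For $a_1,a_2,a_3=y_1,y_2,y_1+y_2$, the next statement is the case of arcs in the Cauchy--Davenport inequality on the circle. The proof begins with the polynomial method of \cite{ANR}.

\begin{prop}\label{prop:CD}
Let $J_1,\dots,J_h\subseteq\R/\Z$ be open arcs of length $\omega$. Suppose that for every $y\in\R^s$, we have $a_i(y)\in J_i$ for at most $s$ indices $i$. Then $h\omega\leq1$.
\end{prop}

\begin{proof}
Suppose not. Choose a rational number $\omega'$ with $1/h<\omega'<\omega$, and put $t=1-\omega'$. For a large prime $p$, choose sets $A_i\subseteq\F_p$ of size $m=\lceil\omega'p\rceil$ such that $j/p\in J_i$ for all $j\in A_i$. By hypothesis, the polynomial
$$\Phi=\prod_{i=1}^h\ \prod_{j\in\F_p\setminus A_i}(a_i-j)\in\F_p[y]$$
vanishes to order at least $h-s$ at every point of $\F_p^s$. So it lies in $(y_1^p-y_1,\dots,y_s^p-y_s)^{h-s}$.

The products $\prod_iy_i^{u_i}(y_i^p-y_i)^{v_i}$ with $0\leq u_i<p$ form a basis of $\F_p[y]$, and their top degree parts are distinct monomials. Those with $\sum_iv_i\geq h-s$ span the ideal above. Taking the top degree part of $\Phi$, we find
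$$f^{p-m}\in(y_1^p,\dots,y_s^p)^{h-s}=(\mathfrak m^{h-s})^{[p]},\qquad\mathfrak m=(y_1,\dots,y_s).$$
Since $p-m\leq tp$, it follows that $f^{\lceil tp^e\rceil}\in(\mathfrak m^{h-s})^{[p^e]}$ for all $e\geq1$. Hence $\tau(f^t)\subseteq\mathfrak m^{h-s}$.

On the other hand, Lemma \ref{lem:adjoint} and the theorem of Hara and Yoshida show that $\tau(f^t)$ contains a nonzero form of degree $h-s-1$ when $p$ is large. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $K$ be arbitrary. If $\eta^\ell=1$ and $\U_\eta$ has finite global dimension, then $\ell\geq h(K)$.
\end{theorem}

\begin{proof}
Since $X_*(K)$ is a direct summand of $\Z^n$, there is $k\in\Z^n$ with $\eta(c)=\zeta^{k\cdot c}$ for all $c$. Let $I$ be a connected component of the matroid, of size $h\geq2$, and let $a_i$, for $i\in I$, be the coordinate functions on $N_I\simeq\Z^s$. Let $J_i$ be the image of the interval $\frac1\ell(-k_i-1,-k_i)$ in $\R/\Z$.

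Suppose that $a_i(y)\in J_i$ for more than $s$ indices. These indices contain the support of a circuit $c$. From $\sum_ic_ia_i(y)=0$ we get $(k+\epsilon)\cdot c\in\ell\Z$ for some $\epsilon\in(0,1)^n$. So $c$ is singular, contrary to Corollary \ref{cor:gldim}. Proposition \ref{prop:CD} now gives $h/\ell\leq1$.
\end{proof}

\subsection{Quiver varieties}

Let $Q$ be a loop-free quiver with $n$ edges. For a set $U$ of vertices, let $c_U\in\Z^n$ equal $1$ on the edges entering $U$, $-1$ on the edges leaving $U$, and $0$ elsewhere. The torus $K$ of \cite[Section 3.2]{Ga} has cocharacter lattice spanned by the $c_U$, and it is unimodular. Its circuits are the minimal cuts, and the connected components of its matroid are the edge sets of the blocks of $Q$.

\begin{theorem}\label{thm:quiver}
The following are equivalent:
\begin{enumerate}
\item Every block of $Q$ has at most $\ell$ edges.
\item Every $\xi\in\Hom(X_*(K),\C^\times)$ has an $\ell$-th root $\eta$ such that $\U_\eta$ has finite global dimension.
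\item There is $\eta$ with $\eta^\ell=1$ such that $\U_\eta$ has finite global dimension.
\end{enumerate}
For $\eta$ as in (2) or (3), localization holds on $\M$ for every $\chi$.
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm:lower}. The last assertion follows from Corollary \ref{cor:gldim} and Theorem \ref{thm:unimodular}.

Assume (1). By Corollary \ref{cor:gldim}, we must find an $\ell$-th root of $\xi$ with no singular circuit. The lattice $X_*(K)$ is the direct sum of the lattices of the blocks, so we may assume that $Q$ is a single block and $n\leq\ell$. The circuits are then the $c_U$ for which $U$ and $U^c$ are both nonempty and connected. Applying an automorphism of the field $\C$, we may also assume that $\zeta=e^{2\pi i/\ell}$.

The numbers $\xi_v=\xi(c_{\{v\}})$ have product $1$. Write $\xi_v=e^{2\pi is_v}$ with $0\leq\operatorname{Re}s_v<1$. The sum of the $s_v$ is a nonnegative integer, no larger than the number of $v$ with $\operatorname{Re}s_v>0$. Subtracting $1$ from that many such $s_v$, we arrange that $\sum_vs_v=0$ and $\operatorname{Re}s_v>-1$ for all $v$.

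Fix a vertex $v_0$, let $\mathrm{out}(v)$ be the number of edges with source $v$, and put
$$\lambda_v=\mathrm{out}(v)+s_v+(\ell-n)\delta_{v,v_0}.$$
For a set $U$ of vertices, write $\lambda(U)$ and $s(U)$ for the sums over $U$. The $\lambda_v$ add up to $\ell$, so $\eta(c_U)=e^{2\pi i\lambda(U)/\ell}$ defines an $\ell$-th root of $\xi$.

Suppose the circuit $c=c_U$ is singular. Then $\lambda(U)$ is an integer. So $s(U)$ is an integer too, and $s(U)\geq1-\#U$. Since $U$ is connected, at least $\#U-1$ edges have both ends in $U$. Hence $\sum_{v\in U}\mathrm{out}(v)\geq c_-+\#U-1$, and $\lambda(U)\geq c_-$. The same argument for $U^c$ gives $\ell-\lambda(U)\geq c_+$. Thus
$$c_-\leq\lambda(U)\leq\ell-c_+,$$
and $\lambda(U)$ is not congruent modulo $\ell$ to any $j$ with $-c_+<j<c_-$. This contradicts the singularity of $c$.
\end{proof}

\begin{rmk}\label{rmk:large}
No polynomial in $n$ gives a sufficient bound for all unimodular tori. Let $X_*(K)$ be the cycle lattice of the complete bipartite graph on $m+m$ vertices, with all edges oriented the same way, so that $n=m^2$. Each circuit is a simple cycle with alternating signs, and $c_+=c_->0$. If $\eta^\ell=1$ and $\U_\eta$ has finite global dimension, then $\eta(c)\neq1$ for every circuit, by Corollary \ref{cor:gldim}. This gives a labeling of the edges by $\Z/\ell\Z$ in which every simple cycle has nonzero alternating sum. Kane, Lovett and Rao \cite{KLR} prove that an abelian group admitting such a labeling has at least $2^{m/2-2}$ elements. Hence $\ell\geq2^{\sqrt n/2-2}$.
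\end{rmk}

\end{document}
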